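\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\de{\partial}
\def\cO{\mathcal{O}}
\def\bO{\mathbb{O}}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fgl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}

\title{Maximal closed subalgebras of $W_n$, $S_n$, $H_n$ and $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the maximal closed subalgebras of all infinite-dimensional simple linearly compact Lie algebras. In each of them they form finitely many conjugacy classes. The finite-dimensional maximal subalgebras of the contact algebras correspond to the rigid nilpotent orbits in simple Lie algebras, with an explicit list of exceptions.
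\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Cartan, an infinite-dimensional simple linearly compact Lie algebra over $\C$ is one of the algebras $W_n$, $S_n$, $H_n$, $K_n$ of all, divergence free, Hamiltonian or contact formal vector fields. The problem of describing their maximal subalgebras goes back to Lie \cite{L}, who treated the point and contact transformations of the plane. Its finite-dimensional counterpart was solved by Dynkin \cite{D}.

Several parts of the problem have been studied. Each of these algebras has a unique maximal \emph{open} subalgebra \cite{G2}; the case of superalgebras is in \cite{CaK}. The \emph{primitive} subalgebras of $W_n$ were found by Cartan \cite{C} and Morozov \cite{M}. Maximal \emph{graded} subalgebras, for polynomial coefficients and in the super setting, are the subject of the recent paper \cite{LSh}. We know of no classification that is free of assumptions on the codimension or on a grading. The main difficulty is in $H_n$ and $K_n$: a foliation has local invariants with respect to a symplectic or contact structure, so imprimitive subalgebras have no evident normal form.

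For the intransitive subalgebras we use the method of Cantarini, Caselli and Kac \cite{CCK}. They give degree zero to one of the variables of $E(5,10)$ and obtain a grading with infinite-dimensional components. The component of degree zero is $E(1,6)$, and the others are irreducible modules over it. Giving degree zero to the variables along a submanifold, we prove that its stabilizer is maximal from the irreducibility of the lowest components. In the transitive case we study $K_{2m-1}$ as the component of degree zero in $H_{2m}$, for the classical grading by homogeneity.

In the present paper we first find the intransitive maximal subalgebras (Theorem \ref{intr}). Then we find the transitive ones in $W_n$ and $S_n$ (Theorems \ref{thW} and \ref{thS}); these two cases follow quickly from \cite{C}, \cite{M} and \cite{O}.

Next we settle the cases of $H_n$ (Theorem \ref{thH}) and $K_n$ (Theorem \ref{thK}). Here we work with ideals instead of foliations, using a theorem of Guillemin \cite{G1}. The answer for $K_n$ involves the rigid nilpotent orbits of Lusztig and Spaltenstein \cite{LS} and the shared orbits of Brylinski and Kostant \cite{BK}.

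The corresponding problem for Lie superalgebras is not treated here.

\section{The Lie algebras $W_n$, $S_n$, $H_n$, $K_n$ and their gradings}\label{prel}

Let $\cO_n=\C[[x_1,\dots,x_n]]$ be the algebra of functions on the formal disc. Submanifolds, foliations and changes of variables are formal. The Lie algebra $W_n$ consists of all vector fields and $S_n$ ($n\geq2$) of those with zero divergence. We let $CS_n=S_n+\C\sum x_i\de_i$.

For $n=2m$ let $M$ be the disc with the form $\omega=\sum dp_i\wedge dq_i$, and let $\cO$ be its algebra of functions, with bracket
\begin{equation}\label{poisson}
\{f,g\}=\sum_{i}(f_{p_i}g_{q_i}-f_{q_i}g_{p_i}).
\end{equation}
Then $H_{2m}=\cO/\C$, and $H_2=S_2$. We let $CH_n=H_n+\C\sum x_i\de_i$.

Now place the origin of $M$ at $q=0$, $p=(0,\dots,0,1)$. Let $E=\sum p_i\de_{p_i}$ and $\lambda=i_E\omega=\sum p_i\,dq_i$. The spaces $\cO(c)=\{f\mid Ef=cf\}$ satisfy $\{\cO(c),\cO(c')\}\subset\cO(c+c'-1)$. The component of degree zero of this grading is
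\[K_{2m-1}=\cO(1)\subset H_{2m}.\]
It consists of the Hamiltonian fields commuting with $E$, and it acts on the contact disc $\bar M=M/E$. Setting $p_m=1$ and $t=q_m$, we identify it with the space of series in $t$ and $q_i,p_i$ ($i<m$). The contact form is $dt+\sum_{i<m}p_i\,dq_i$, and the bracket is
\begin{equation}\label{contact}
\{f,g\}=\sum_{i<m}(f_{p_i}g_{q_i}-f_{q_i}g_{p_i})+\Delta(f)g_t-f_t\Delta(g),\qquad \Delta=1-\sum_{i<m}p_i\de_{p_i}.
\end{equation}
We have $K_1=W_1$.

Let $L$ be one of $W_n$ ($n\geq1$), $S_n$ ($n\geq3$), $H_n$ ($n\geq2$), $K_n$ ($n\geq3$). In the principal grading $L=\prod L_j$ all variables have degree $1$, except for $t$, which has degree $2$. Its depth is $2$ for $K_n$ and $1$ otherwise. By a \emph{maximal subalgebra} we mean one that is maximal among the proper closed subalgebras. \emph{Conjugate} means conjugate under a change of variables preserving $L$.

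For a subalgebra $A\subset W_n$ let $A^0$ be the subalgebra of fields vanishing at the origin. We say that $A$ is \emph{transitive} if $A/A^0$ is the whole tangent space $T$ at the origin. The action of $A^0$ on $T$ is the \emph{isotropy representation}. A transitive $A$ is \emph{primitive} if $A^0$ is maximal in $A$.

We shall use the following known results.

\begin{theorem}\label{known}
\begin{itemize}
\item[a)] {\rm(\cite{GS}, \cite{Bl})} Let $A^0$ be a subalgebra of codimension $n$ in a Lie algebra $A$. Up to a change of variables there is a unique transitive action of $A$ on the $n$-dimensional disc with isotropy subalgebra $A^0$, namely on $\mathrm{Hom}_{U(A^0)}(U(A),\C)\cong\cO_n$. Its kernel is the largest ideal contained in $A^0$. Invariant tensor fields and subbundles correspond, by evaluation at the origin, to $A^0$-invariant tensors and subspaces. Invariant foliations correspond to the subalgebras containing $A^0$.
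\item[b)] {\rm(\cite{C}, \cite{G2}, \cite[Section 6]{BDK})} An infinite-dimensional primitive closed subalgebra of $W_n$ is conjugate to one of $W_n$, $S_n$, $CS_n$, $H_n$, $CH_n$, $K_n$. Every proper open subalgebra of $L$ lies in $L_{\geq0}$. All derivations of $K_n$ are inner.
\item[c)] {\rm(\cite{G1})} A transitive closed subalgebra of $W_n$ has a minimal closed ideal. If this ideal is not abelian, it is isomorphic to $\s\widehat\otimes\cO_k$, with $\s$ simple linearly compact and $k\geq0$.
\item[d)] {\rm(\cite{M})} A maximal subalgebra of a finite-dimensional simple Lie algebra is parabolic or semisimple. A finite-dimensional primitive $A$ either has a transitive abelian ideal, or is simple, or is the sum of two copies of a simple algebra with $A^0$ the diagonal.
\end{itemize}
\end{theorem}

We also use the following versions of the Darboux theorem; see \cite{AG} and \cite[Section 21.1]{H}, whose proofs apply to formal series.
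\begin{itemize}
\item A submanifold of constant rank in a symplectic (resp.\ contact) disc is determined, up to conjugation, by the restriction of the form (resp.\ of the contact form up to a unit).
\item Commuting functions $q_1,\dots,q_k$ with independent differentials can be completed to Darboux coordinates.
\item Let $E$ be a field with $E(0)\neq0$ and $L_E\omega=\omega$. Then there are coordinates in which $E$ and the origin are as above. They can be chosen to include given commuting functions $q_1,\dots,q_k\in\cO(0)$, if these vanish at the origin and $dq_1,\dots,dq_k,\lambda$ are independent there.
\end{itemize}

\begin{remark}\label{equal}\rm
If two closed subalgebras $A\subset A'$ of $W_n$ are related by a change of variables, then $A=A'$. Indeed, their spaces of $j$-jets have the same finite dimension for every $j$.
\end{remark}

\section{Intransitive subalgebras}

For a submanifold $Y$ through the origin let $N(Y)\subset L$ be the subalgebra of fields tangent to $Y$.

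\begin{definition}\rm
The following proper submanifolds are called \emph{standard}.
\begin{itemize}
\item For $W_n$ and $S_n$: the subspaces $x_{d+1}=\dots=x_n=0$, where $0\leq d<n$.
\item For $H_n$ and $K_n$: divide the indices in the sum in \eqref{poisson}, resp.\ \eqref{contact}, into three sets $I,J,J'$ with $I\cup J\neq\emptyset$. Then $Y$ is given by $p_i=0$ ($i\in I$) and $p_j=q_j=0$ ($j\in J$).
\item For $K_n$ also: the same equations with $J'=\emptyset$, together with $t=0$. We call this the \emph{integral} case.
\end{itemize}
\end{definition}

\begin{lemma}\label{orbit}
Every closed subalgebra $A\subset W_n$ is tangent to a submanifold $Y$ on which it is transitive. If $A\subset L$ is intransitive, then $Y$ is conjugate to a standard submanifold.
\end{lemma}
\begin{proof}
The map $f\mapsto(u\mapsto(uf)(0))$ is an $A$-equivariant local homomorphism from $\cO_n$ to the power series ring $\mathrm{Hom}_{U(A^0)}(U(A),\C)$. It is surjective on cotangent spaces, hence surjective, and its kernel defines $Y$.

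For $W_n$ and $S_n$ every submanifold can be straightened. For $H_n$ the form $\omega|_Y$ has constant rank, by transitivity. For $K_n$, for the same reason, the contact form either vanishes on $Y$, or is nowhere zero on $Y$ and its differential has constant rank on its kernel. The Darboux theorem concludes the proof.
\end{proof}

\begin{theorem}\label{intr}
The intransitive maximal subalgebras of $L$ are, up to conjugation, the subalgebras $N(Y)$ with $Y$ standard. Every intransitive closed subalgebra is contained in one of them.
\end{theorem}
\begin{proof}
By Lemma \ref{orbit} it is enough to show that a closed subalgebra $A\supsetneq N(Y)$ is equal to $L$. We give degree $0$ to the coordinates along $Y$.

Let $L=W_n$ or $S_n$, and give degree $1$ to the other coordinates. Then $L=\prod_{r\geq-1}\g_r$ and $N(Y)=\g_{\geq0}$, so that $V=A\cap\g_{-1}\neq0$. Since $\g_{-1}$ is abelian, the ideal generated by $V$ is $U(\g_{\geq0})V\subset A$. As $L$ is simple, $A=L$. (This is the irreducibility of $\g_{-1}$, as in \cite{CCK}.)

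Let $L=H_n$ or $K_n$. We work with Hamiltonians, including the constants. Give degree $1$ to the space $Z=\langle p_j,q_j\mid j\in J\rangle$, and degree $2$ to the $p_i$ with $i\in I$ and, in the integral case, to $t$. The space of Hamiltonians is
\[\cO_Y\oplus(\cO_Y\otimes Z)\oplus\mathcal I,\]
where $\cO_Y$ is the ring of series in the coordinates along $Y$ and $\mathcal I$ is the part of degree $\geq2$. By \eqref{poisson} and \eqref{contact} we have $N(Y)=C\oplus\mathcal I$. Here $C=0$ in the integral case, and otherwise $C$ consists of the elements of $\cO_Y$ that do not depend on the $q_i$ with $i\in I$.

Let $\varphi,f_0\in\cO_Y$, $f_1\in\cO_Y\otimes Z$, $z\in Z$, $s\in S^2Z=\fsp(Z)$, $i\in I$ and $j\in J$. Modulo $\mathcal I$ we have
\begin{gather}
\{\varphi s,f_0+f_1\}\equiv\varphi\,s(f_1),\qquad\{\varphi p_j,q_j\}\equiv\varphi,\label{id1}\\
\{\varphi p_i,f_0\}\equiv\varphi\,\de_{q_i}f_0,\qquad\{zp_i,f_0\}\equiv z\,\de_{q_i}f_0,\label{id2}
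\end{gather}
and, in the integral case,
\begin{equation}\label{id3}
\{\varphi t,f_0\}\equiv-\varphi f_0,\qquad\{zt,f_0\}\equiv-zf_0.
\end{equation}
Consider the elements $p_i$ ($i\in I\cup J'$), $q_j$ ($j\in J'$) and, in the non-integral contact case, $1$. They lie in $N(Y)$, and they act on $\cO_Y$ and on $\cO_Y\otimes Z$ through derivations of $\cO_Y$ that span the tangent space of $Y$. A non-zero ideal of $\cO_Y$ stable under these derivations is the whole $\cO_Y$.

Take $f_0+f_1\in A\setminus N(Y)$, and suppose first that $Z\neq0$. Then $V=A\cap(\cO_Y\otimes Z)$ is non-zero: use \eqref{id1} if $f_1\neq0$, and \eqref{id2} or \eqref{id3} if $f_1=0$. By \eqref{id1}, $V$ is a module over the current algebra $\cO_Y\otimes\fsp(Z)$. Hence $V=\mathfrak a\otimes Z$ for an ideal $\mathfrak a$. This ideal is stable under the derivations above, so $V=\cO_Y\otimes Z$. The second formula in \eqref{id1} now gives $\cO_Y\subset A$.

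If $Z=0$, then $A\cap\cO_Y$ contains a non-zero ideal of $\cO_Y$, by \eqref{id2} or \eqref{id3}. The largest such ideal is stable under the derivations above, so again $\cO_Y\subset A$. In both cases $A=L$.
\end{proof}

From now on we consider transitive subalgebras only.

\section{Maximal subalgebras of $W_n$ and $S_n$}

For $0<k<n$ let $F_k\subset W_n$ be the stabilizer of the foliation spanned by $\de_1,\dots,\de_k$. If $X=G/P$ is a flag variety of dimension $n$, let $\g(X)\subset W_n$ be the Lie algebra of all regular vector fields on $X$, expanded at a point. The \emph{adjoint variety} of a simple Lie algebra is its projectivized minimal nilpotent orbit.

\begin{theorem}\label{thW}
The transitive maximal subalgebras of $W_n$ are, up to conjugation:
\begin{itemize}
\item[a)] $F_k$, for $0<k<n$;
\item[b)] $CS_n$, for $n\geq2$, and $K_n$, for $n\geq3$ odd;
\item[c)] $\g(X)$, where $X=G/P$ has dimension $n$, $G$ is simple, $P$ is a maximal parabolic subgroup and, if $n>1$, $X$ is not the adjoint variety of $\g(X)$.
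\end{itemize}
Every proper transitive closed subalgebra is contained in one of them.
\end{theorem}
\begin{proof}
Let $A\neq W_n$ be closed and transitive. If $A$ is not primitive, it preserves a foliation and lies in a conjugate of some $F_k$. If it is primitive and infinite-dimensional, it lies in a conjugate of $CS_n$ or $K_n$ by Theorem \ref{known} b).

Otherwise we apply Theorem \ref{known} d). If $A$ has a transitive abelian ideal, it is conjugate into $\fgl_n\ltimes\C^n$, which lies in $CS_n$, or in $\g(\mathbb P^1)$ if $n=1$. If $A^0$ is semisimple, then $A$ preserves a volume form. In the remaining case $A\subset\g(X)$ for some $X=G/P$ with $P$ maximal. By \cite{Bo}, for $n>1$ the algebra $\g(X)$ preserves a contact structure exactly when $X$ is its adjoint variety. This proves the last assertion.

It remains to exclude proper inclusions in the list. The derived algebras of $F_k$, $K_n$ and $\g(X)$ contain a field vanishing at the origin with non-zero divergence there, so they do not lie in a conjugate of $CS_n$. The isotropy representation of $CS_n$ is irreducible. That of $F_k$ has a single proper non-zero submodule, which gives an integrable distribution. The algebras in b) and c) are primitive, so they do not lie in a conjugate of $F_k$. Together with Remark \ref{equal}, this settles a) and b).

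Finally, suppose that $\g(X)\subset\g(X')$. The orbit of the base point of $X'$ under $G$ is open and isomorphic to $X$. It is compact, so $X=X'$.
\end{proof}

By a \emph{semisimple pair} $(\g,\fk)$ we mean a finite-dimensional semisimple Lie algebra $\g$ with a semisimple maximal subalgebra $\fk$ that contains no non-zero ideal of $\g$. If $\fk$ has codimension $n$, Theorem \ref{known} a) embeds $\g$ in $S_n$.

We need the following result of Onishchik \cite{O}. Up to automorphisms and order, the decompositions of a simple Lie algebra as a sum of two proper semisimple subalgebras are those in Table \ref{fact}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|}
\hline
decomposition&intersection\\
\hline\hline
$\fsl_{2r}=\fsp_{2r}+\fsl_{2r-1}$, $r\geq2$&$\fsp_{2r-2}$\\
$\fso_{2r}=\fso_{2r-1}+\fsl_r$, $r\geq4$&$\fsl_{r-1}$\\
$\fso_{4r}=\fso_{4r-1}+\fsp_{2r}$, $r\geq2$&$\fsp_{2r-2}$\\
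$\fso_{4r}=\fso_{4r-1}+(\fsp_{2r}\oplus\fsl_2)$, $r\geq2$&$\fsp_{2r-2}\oplus\fsl_2$\\
$\fso_7=G_2+\fso_6$&$\fsl_3$\\
$\fso_7=G_2+\fso_5$&$\fsl_2$\\
$\fso_8=\fso_7+\mathfrak{spin}_7$&$G_2$\\
$\fso_{16}=\fso_{15}+\mathfrak{spin}_9$&$\mathfrak{spin}_7$\\
\hline
\end{tabular}
\end{center}
\vspace{2mm}
\caption{Decompositions of simple Lie algebras.}\label{fact}
\end{table}

\begin{theorem}\label{thS}
For $n\geq3$ the transitive maximal subalgebras of $S_n$ are, up to conjugation:
\begin{itemize}
\item[a)] $F_k\cap S_n$, for $0<k<n$;
\item[b)] $\fsl_n\ltimes\C^n$ and, for $n$ even, $H_n$;
\item[c)] the algebras $\g$ given by the semisimple pairs $(\g,\fk)$ of codimension $n$, other than $(G_2,\fsl_3)$ and $(\fso_7,G_2)$.
\end{itemize}
Every proper transitive closed subalgebra is contained in one of them.
\end{theorem}
\begin{proof}
A foliation can be straightened by a volume preserving change of variables. The argument for Theorem \ref{thW} then shows that a proper transitive closed subalgebra lies in an algebra of type a) or b), or comes from a semisimple pair.

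The isotropy representations in a) and b) are given by a maximal parabolic subalgebra of $\fsl_n$, by $\fsl_n$, and by $\fsp_n$. That of a semisimple pair is orthogonal. Comparing them and using Remark \ref{equal}, we see that the algebras in a) and b) are maximal.

Let $(\g,\fk)$ be a semisimple pair; then $\g$ is primitive. It preserves no symplectic form, since otherwise $\fk$ would be the centralizer of a non-zero element and would have a non-zero centre. It does not lie in $\fsl_n\ltimes\C^n$ either. Otherwise it would fix a point of $\C^n$ and commute with the Euler field centred there, so it would preserve a foliation by curves.

Suppose then that $\g\subsetneq\g'$ for another semisimple pair $(\g',\fk')$. We have $\g'=\g+\fk'$ and $\fk=\g\cap\fk'$. If $\g'=\s\oplus\s$, then $\dim\g/\fk=\dim\s$ and each simple ideal of $\g$ embeds in $\s$, which forces $\g=\g'$. So $\g'$ is simple, and the decomposition is in Table \ref{fact}. The intersection is maximal in one of the summands only for $\fsl_3\subset G_2$ and $G_2\subset\fso_7$. These two pairs do embed, in $(\fso_7,\fso_6)$ and $(\fso_8,\fso_7)$ respectively.
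\end{proof}

\section{Maximal subalgebras of $H_n$}

Let $n=2m$ and let $A\subset H_n$ be closed and transitive. The value of $\omega$ at the origin defines a continuous $2$-cocycle on $A$ with kernel $A^0$. We denote it by $\omega$ as well, and we write $\perp$ for orthogonality with respect to it. For $1\leq k\leq m$ let
\[N_k=\{f\mid\{f,q_i\}\in\C[[q_1,\dots,q_k]]\ \text{for }i\leq k\}.\]
Its elements are the sums $\sum_{i\leq k}a_i(q_1,\dots,q_k)p_i+h$, with $h$ independent of $p_1,\dots,p_k$.

\begin{definition}\rm
We say that $A$ is \emph{induced} from a subalgebra $\q$ if $A^0\subset\q\subsetneq A$ and $\q^\perp\subset\q$. We say that $A$ is \emph{split} if it preserves both factors of a decomposition of $M$ into a product of two symplectic discs of positive dimension.
\end{definition}

If $A$ is induced, the foliation attached to $\q$ has coisotropic leaves, so its first integrals commute. Hence $A$ is induced if and only if it is conjugate to a subalgebra of some $N_k$. If $A$ is split, it is conjugate to a subalgebra of $H_{2a}\oplus H_{2b}$, with $a+b=m$.

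The first lemma is a form of the usual reduction step in the orbit method of Mackey and Kirillov.

\begin{lemma}\label{ideal}
Let $I\neq0$ be a closed ideal of $A$ that is not transitive. Then either $A$ is induced from $I+I^\perp$, or $A$ is split by the foliations attached to $I+A^0$ and $I^\perp$.
\end{lemma}
\begin{proof}
By the cocycle identity $I^\perp$ is a subalgebra. It contains $A^0$, and $I+I^\perp$ is a subalgebra containing its orthogonal. So $A$ is induced, unless $I+I^\perp=A$. In that case the image $U$ of $I$ in $T$ is a symplectic subspace. We have $U\neq T$ by assumption, and $U\neq0$ because $A^0$ contains no non-zero ideal. The two foliations are then complementary and orthogonal. Since $\omega$ is closed, it is a sum of forms on the two factors.
\end{proof}

\begin{lemma}\label{simple}
Let $\s\subset H_{2m}$ be a transitive closed subalgebra which is simple and infinite-dimensional, and let $\s=\prod\s_j$ be its own principal grading. Then $\s$ is induced from $\s_{\geq0}$, or $\s=H_{2m}$, or $\s$ is conjugate to $K_{2m-1}$.
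\end{lemma}
\begin{proof}
By Theorem \ref{known} b) we have $\s^0\subset\s_{\geq0}$. Write $\omega=\sum_j\omega_j$, where $\omega_j$ pairs $\s_i$ with $\s_{j-i}$. This is a finite sum of cocycles. Let $\omega_r$ be the non-zero term with the largest $r$. Its kernel is a proper open subalgebra, so it lies in $\s_{\geq0}$.

Suppose that $r\geq-1$, and let $U=\s_{\geq r+1}\subset\s_{\geq0}$. Then $\omega(U,\s_{\geq0})=0$. Let $v\notin\s_{\geq0}$ have lowest component $v_j$, so that $j<0$. Since $v_j$ is not in the kernel of $\omega_r$, there is $u\in\s_{r-j}\subset U$ with
\[\omega(v,u)=\omega_r(v_j,u)\neq0.\]
Thus $U^\perp=\s_{\geq0}$. Therefore $(\s_{\geq0})^\perp=U+\s^0\subset\s_{\geq0}$, and $\s$ is induced.

Suppose that $r\leq-2$ and that the depth is $1$. Then $\s^0=\s_{\geq0}$, so $\s$ acts in its standard realization, and $\s_0$ preserves a symplectic form on $\s_{-1}$. Hence $\s\cong H_{2m}$, and $\s=H_{2m}$ by Remark \ref{equal}.

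Suppose finally that $r\leq-2$ and $\s\cong K_k$. The grading is inner, so $\omega_j$ is the coboundary of an element of $\s_j^*$ for every $j\neq0$. Hence $\omega$ is the coboundary of an element of the one-dimensional space $\s_{-2}^*$. The same is true of the cocycle of the embedding $K_k\subset H_{k+1}$ of Section \ref{prel}. By Theorem \ref{known} a) the two embeddings are conjugate.
\end{proof}

\begin{proposition}\label{cases}
One of the following holds:
\begin{itemize}
\item[a)] $A$ is induced from $I+I^\perp$ for a closed ideal $I$, or from $\s_{\geq0}+A^0$ for an infinite-dimensional simple closed ideal $\s$;
\item[b)] $A$ is split by $I+A^0$ and $I^\perp$, for a closed ideal $I$;
\item[c)] $A$ has a transitive abelian ideal;
\item[d)] $A$ is simple and finite-dimensional;
\item[e)] $A=H_{2m}$, or $A$ is conjugate to $K_{2m-1}$.
\end{itemize}
\end{proposition}
\begin{proof}
Assume that a), b) and c) fail. By Lemma \ref{ideal} every non-zero closed ideal is transitive. By Theorem \ref{known} c) there is such an ideal of the form $I=\s\widehat\otimes\cO_k$. The open subalgebra $I^0$ contains the ideal $\s\widehat\otimes(x_1,\dots,x_k)^N$ of $I$ for large $N$. Since $I$ is transitive, this ideal is zero. So $k=0$ and $I=\s$.

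Let $\s$ be infinite-dimensional. For $a\in A^0$ the automorphisms $\exp(c\,\mathrm{ad}\,a)$, $c\in\C$, are defined and preserve $\s$. Hence they preserve its unique maximal open subalgebra $\s_{\geq0}$, and $\s_{\geq0}+A^0$ is a subalgebra. Since a) fails, Lemma \ref{simple} shows that $\s=H_{2m}$ or that $\s$ is conjugate to $K_{2m-1}$.

It remains to see that $A=\s$ when $\s\cong K_{2m-1}$ or $\dim\s<\infty$. In these cases all derivations of $\s$ are inner, so $A$ is the sum of $\s$ and its centralizer. Moreover $\s^0\neq0$: in the finite-dimensional case $\omega$ is a coboundary, and $\s^0$ is the centralizer of an element. If the centralizer of $\s$ were non-zero, it would be a transitive ideal. But a field that vanishes at the origin and commutes with a transitive algebra is zero.
\end{proof}

\begin{theorem}\label{thH}
The transitive maximal subalgebras of $H_{2m}$ are, up to conjugation:
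\begin{itemize}
\item[a)] $N_k$, for $1\leq k\leq m$;
\item[b)] $H_{2a}\oplus H_{2b}$, for $1\leq a\leq b$ and $a+b=m$;
\item[c)] $\fsp_{2m}\ltimes\C^{2m}$;
\item[d)] $K_{2m-1}$, for $m\geq2$.
\end{itemize}
Every proper transitive closed subalgebra is contained in one of them.
\end{theorem}
\begin{proof}
We apply Proposition \ref{cases}. In its case c) the ideal consists of the translations in suitable coordinates. In these coordinates $\omega$ is constant and $A\subset\fsp_{2m}\ltimes\C^{2m}$.

In its case d) we have $A=\g$ and $\omega(a,b)=(e,[a,b])$ for some $e\neq0$, where $(\,,)$ is the Killing form. So $M$ is the formal neighbourhood of $e$ in its adjoint orbit. Suppose that the semisimple part $e_s$ is non-zero. Take a parabolic subalgebra $\p=\fl\oplus\n$ whose Levi factor $\fl$ is the centralizer of $e_s$. Then $\g^e\subset\p$ and $[\n,e]=\n$, so $\p^\perp=\n+\g^e\subset\p$ and $\g$ is induced.

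If $e$ is nilpotent, the radial field $E$ is tangent to the orbit. It is $\g$-invariant, it does not vanish, and $L_E\omega=\omega$. So $\g$ lies in a conjugate of $K_{2m-1}$. Since $K_1\subset N_1$, the last assertion follows.

The isotropy representations in a)--d) are given, respectively, by:
\begin{itemize}
\item the stabilizer in $\fsp(T)$ of an isotropic $k$-dimensional subspace;
\item $\fsp_{2a}\oplus\fsp_{2b}$;
\item $\fsp(T)$;
\item the stabilizer in $\fsp(T)$ of the vector $E(0)$.
\end{itemize}
The first three are pairwise non-isomorphic, and the first two are maximal in $\fsp(T)$. As c) is the only finite-dimensional algebra in the list, Remark \ref{equal} shows that a), b) and c) are maximal.

In d) the only proper non-zero submodules of $T$ are $\C E(0)$ and $E(0)^\perp$. So $K_{2m-1}$ is not split. For $m\geq2$ it is not induced either, since the distribution $E^\perp=\ker\lambda$ is not integrable. Hence it is maximal.
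\end{proof}

\section{Maximal subalgebras of $K_n$}

Let $n=2m-1\geq3$. We regard $K_n$ as the subalgebra $\cO(1)$ of $H_{2m}$. A transitive subalgebra of $K_n$ is transitive on $\bar M$, but not necessarily on $M$. Consider the following transitive subalgebras.
\begin{itemize}
\item $N_k'=N_k\cap K_n$. We have $N'_k\cong W_k\ltimes(K_{n-2k}\widehat\otimes\cO_k)$ for $k<m$, and $N'_{m-1}\subset N'_m$. The algebra $N_m'\cong W_m$ consists of the prolonged point transformations.
\item $K_{2a-1}\oplus K_{2b-1}$, for $a+b=m$. It is defined by $M=M_1\times M_2$ and $E=E_1+E_2$, with $E_1(0)\neq0$ and $E_2(0)\neq0$.
\item $Q_n=\{f\mid f_t\in\C\}$. It consists of the fields that multiply the contact form by a constant.
\item $\g_\bO$, where $\bO$ is a nilpotent orbit of dimension $2m$ in a finite-dimensional simple Lie algebra $\g$. This is $\g$ acting on the formal neighbourhood $M$ of a point $e\in\bO$, with $E$ the radial field.
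\end{itemize}

\begin{remark}\label{Q}\rm
The algebra $[Q_n,Q_n]$ preserves a contact form, so it is not transitive on $M$. The derived algebras of the other three types are transitive on $M$; for $N'_k$, note that $[N_k',N_k']$ contains $1,t,q_i,p_i$ ($i<m$). Hence none of them lies in a conjugate of $Q_n$.
\end{remark}

\begin{lemma}\label{conic}
Let $A\subset K_n$ be transitive on $M$. Suppose that $A$ and $E$ preserve a foliation of $M$ with coisotropic leaves of positive codimension. Then $A$ is conjugate to a subalgebra of $Q_n$, or of $N'_k$ with $k\leq m-2$ or $k=m$.
\end{lemma}
\begin{proof}
Let $B\cong\cO_k$ be the ring of first integrals; its elements commute. The field induced by $E$ on $B$ is $A$-invariant, so it is either zero or non-zero at the origin.

Suppose that it is non-zero. If $k=1$, there is a unit $s\in B$ with $Es=s$, and $A$ multiplies $s$ by constants. Then $A$ multiplies the contact form $\lambda/s$ by constants, and it is conjugate into $Q_n$. If $k>1$, we replace $B$ by $B\cap\cO(0)\cong\cO_{k-1}$.

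So we may assume that $B=\C[[q_1,\dots,q_k]]\subset\cO(0)$. If $dq_1,\dots,dq_k,\lambda$ are independent at the origin, the homogeneous Darboux theorem gives $A\subset N'_k$ with $k<m$. Otherwise, by invariance, $\lambda=\sum_{i\leq k}p_i\,dq_i$ for some functions $p_i$. Since $d\lambda$ is non-degenerate, $k=m$ and $A\subset N'_m$. Finally recall that $N'_{m-1}\subset N'_m$.
\end{proof}

\begin{proposition}\label{casesK}
Let $A\neq K_n$ be a transitive closed subalgebra. Then $A$ is conjugate to some $\g_\bO$, or to a subalgebra of one of the following: $Q_n$; $N'_k$ with $k\leq m-2$ or $k=m$; $K_{2a-1}\oplus K_{2b-1}$ with $a,b\geq2$.
\end{proposition}
\begin{proof}
Suppose that $A$ is not transitive on $M$. By Lemma \ref{orbit} it is tangent to a hypersurface of $M$ transversal to $E$. The restriction of $\lambda$ to this hypersurface is an invariant contact form, so $A$ is conjugate into $Q_n$.

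Let $A$ be transitive on $M$. We go through the cases of Proposition \ref{cases}. The foliations in cases a) and b) are preserved by $E$. Indeed, take $h\in A$ with $h(0)=E(0)$. The flow of $E-h$ fixes the origin and multiplies $\omega$ by constants. It also preserves $A$ and all its closed ideals, because $E-h$ acts on $A$ as $-\mathrm{ad}\,h$. Hence it preserves the subalgebras that define these foliations.

In case a) we can now apply Lemma \ref{conic}.

In case b) we have $E=E_1+E_2$, with $E_i$ a field on $M_i$. Each $E_i$ is non-zero and $A$-invariant, hence non-zero at the origin. So $A\subset K_{2a-1}\oplus K_{2b-1}$. If $\dim M_i=2$, the functions of degree zero on $M_i$ define a foliation to which Lemma \ref{conic} applies.

Case c) does not occur. Two elements of $\cO(1)$ with constant bracket commute, so an abelian ideal of $A$ is isotropic.

In case d) the moment map identifies $M$ with the neighbourhood of a point $e$ in an adjoint orbit, and $E$ with the radial field. Thus $e\in[\g,e]$, so $e$ is nilpotent and $A=\g_\bO$.

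In case e) we get $A=K_n$ by Remark \ref{equal}.
\end{proof}

We recall some facts from \cite{LS} and \cite[Chapter 7]{CM}. A nilpotent orbit $\bO$ is \emph{induced} if it meets $\bO_\fl+\n$ in a dense subset, for a proper parabolic subalgebra $\p=\fl\oplus\n$ and a nilpotent orbit $\bO_\fl$ of $\fl$. This subset is then a single orbit of the parabolic subgroup, and $\g^e\subset\p$ for each of its points $e$. An orbit that is not induced is \emph{rigid}. There are no non-zero rigid orbits in type $A$.

\begin{lemma}\label{rigid}
The algebra $\g_\bO$ does not lie in a conjugate of $K_{2a-1}\oplus K_{2b-1}$. It lies in a conjugate of some $N'_k$ if and only if $\bO$ is not rigid.
\end{lemma}
\begin{proof}
In the first case we would have two moment maps $\mu_i\colon M_i\to\g$, and the components of each would be linearly independent, since $\g$ is simple. Then $(\mu_1,\mu_2)$ would be a non-zero invariant element of $\cO(2)$. This contradicts transitivity on $M$.

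Let $\bO$ be induced, and let $\p$ and $e$ be as above. Then $[\p,e]$ contains $\n$ and $e$. As $\n$ is the orthogonal of $\p$ for the Killing form, the first fact gives $\p^\perp\subset\p$. The second shows that $E$ is tangent to the foliation attached to $\p$. By Lemma \ref{conic} and Remark \ref{Q}, $\g_\bO$ is conjugate into some $N'_k$.

Conversely, if $\g_\bO\subset N'_k$, there is a proper subalgebra $\p\supset\g^e$ with $\p^\perp\subset\p$. We may enlarge it and assume that it is maximal. Let $\n$ be its orthogonal for the Killing form. We have $\n\subset[\g,e]$, and $\p^\perp=\{x\mid[x,e]\in\n\}$. Since $e\in\g^e\subset\p$, it follows that
\[\n\subset[\p,e]\subset\p.\]
So the Killing form is degenerate on $\p$. By Theorem \ref{known} d), $\p=\fl\oplus\n$ is parabolic. Let $\bO_\fl$ be the orbit of the component of $e$ in $\fl$. The inclusion $\n\subset[\p,e]$ shows that the orbit of $e$ under the parabolic subgroup is open in $\bO_\fl+\n$. Thus $\bO$ is induced.
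\end{proof}

It remains to find the inclusions among the algebras $\g_\bO$. This is the problem of shared orbits, studied in \cite{BK} and \cite{P}. The criterion and the pairs that appear in the next proof are due to these authors; we include an argument for the case we need. Orbits are labelled by partitions or by Bala--Carter symbols, as in \cite{CM}.

\begin{lemma}\label{shared}
Let $\bO$ be rigid. Then $\g_\bO$ is properly contained in a conjugate of some $\g'_{\bO'}$ if and only if $(\g,\bO)$ is one of
\begin{equation}\label{list}
\big(\fso_N,(3,2^{2j},1^r)\big),\qquad\big(\fso_9,(2^4,1)\big),\qquad(G_2,\tilde A_1),\qquad(F_4,\tilde A_1).
\end{equation}
\end{lemma}
\begin{proof}
Let $\g\subset\g'$ be simple Lie algebras. Write $\g'=\g\oplus\m$ orthogonally, let $\pi\colon\g'\to\g$ be the projection, and let $G$ be the simply connected group of $\g$. An inclusion $\g_\bO\subset\g'_{\bO'}$ amounts to an open $G$-orbit $\Omega\subset\bO'$ with $\pi(\Omega)=\bO$. We claim that $G$ has an open orbit in $\bO'$ if and only if
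\begin{equation}\label{meet}
\overline{\bO'}\cap\m=0.
\end{equation}
The map $\pi$ is the moment map of $G$ on $\bO'$, so the kernel of $d\pi$ at $x$ is the symplectic orthogonal of $[\g,x]$. If \eqref{meet} holds, then $\pi$ is finite on the cone $\overline{\bO'}$. Hence it is generically an immersion, and there is an open orbit.

Conversely, an open orbit $\Omega$ is stable under scaling and is a finite covering of a nilpotent orbit $\bO$. The boundary of $\bO$ has codimension at least $2$. So $\C[\Omega]$, and with it $\C[\overline{\bO'}]$, is integral over $\C[\overline{\bO}]$. Thus $\pi$ is finite on $\overline{\bO'}$, which gives \eqref{meet}.

Now let $\bO$ be rigid and $\g_\bO\subsetneq\g'_{\bO'}$. By Proposition \ref{casesK}, Remark \ref{Q} and Lemma \ref{rigid}, every intermediate subalgebra is again of this form. So we may assume that $\g$ is maximal in $\g'$. Note that $\g$ is not of type $A$.

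By \eqref{meet}, $\m$ contains no long root vector of $\g'$. Hence, for compatible Cartan subalgebras, every long root of $\g'$ restricts to a root of $\g$. The dominant roots of $\g$ are fundamental weights, except for the highest root $2\varpi_1$ in type $C$.

Let $\g'$ be classical, with natural module $V$. If $V$ is reducible over $\g$, maximality gives $\fso_N\subset\fso_{N+1}$. Otherwise let $\mu$ be the highest weight of $V$.
\begin{itemize}
\item If $\g'=\fsl(V)$ or $\fsp(V)$, then $\mu+\mu^*$ is a dominant root of $\g$. So $\g=\fsp(V)$ and $\g'=\fsl(V)$.
\item If $\g'=\fso(V)$, take a simple root $\alpha_i$ not orthogonal to $\mu$. Then $2\mu-\alpha_i$ is a dominant root. This forces $\mu=\varpi_i$. An inspection of the Dynkin diagrams leaves, as proper subalgebras, only $G_2\subset\fso_7$ and $\mathfrak{spin}_7\subset\fso_8$. The latter is $\fso_7\subset\fso_8$ up to triality.
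\end{itemize}
Let $\g'$ be exceptional. By \cite{D} its simple maximal subalgebras not of type $A$ are $B_4\subset F_4$; $F_4,C_4,G_2\subset E_6$; and $D_8,B_2\subset E_8$. For $C_4$ and $D_8$ the highest weight of $\m$ is not a root of $\g$. The algebras $G_2$ and $B_2$ have smaller dimension than the minimal orbits of $E_6$ and $E_8$, which have dimension $22$ and $58$.

We are left with the five pairs in Table \ref{pairs}. In each of them $\m$ is irreducible. So \eqref{meet} holds if and only if $\overline{\bO'}$ does not contain a highest weight vector $v$ of $\m$. The orbit of $v$ and the closure order then give the fourth column.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
\rule[-1mm]{0mm}{6mm}$\g$&$\g'$&orbit of $v$&$\bO'$&$\bO$\\
\hline\hline
\rule[-1mm]{0mm}{6mm}$\fsp_{2r}$&$\fsl_{2r}$&$(2^2,1^{2r-4})$&minimal&$(2^2,1^{2r-4})$\\
$\fso_N$&$\fso_{N+1}$&$(3,1^{N-2})$&$(2^{2j+2},1^r)$&$(3,2^{2j},1^r)$\\
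$G_2$&$\fso_7$&$(3,2^2)$&$(2^2,1^3)$, $(3,1^4)$&$\tilde A_1$, $G_2(a_1)$\\
$\fso_9$&$F_4$&$\tilde A_1$&minimal&$(2^4,1)$\\
$F_4$&$E_6$&$2A_1$&minimal&$\tilde A_1$\\
\hline
\end{tabular}
\end{center}
\vspace{2mm}
\caption{The orbits satisfying \eqref{meet} and their projections.}\label{pairs}
\end{table}

For the last column let $x\in\bO'$ be generic. In the first row $\pi(x)$ has rank $2$ and square zero. In the second row it has rank $2j+2$, its square has rank $1$ and its cube is zero. In the other rows $\bO$ is the only orbit of $\g$ with the same dimension as $\bO'$, namely $8$, $10$, $16$ and $22$. The orbits $(2^2,1^{2r-4})$ of $\fsp_{2r}$ and $G_2(a_1)$ are induced, and the others make up \eqref{list}.
\end{proof}

\begin{theorem}\label{thK}
For $n=2m-1\geq3$ the transitive maximal subalgebras of $K_n$ are, up to conjugation:
\begin{itemize}
\item[a)] $N'_k$, for $1\leq k\leq m-2$ and for $k=m$;
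\item[b)] $K_{2a-1}\oplus K_{2b-1}$, for $2\leq a\leq b$ and $a+b=m$;
\item[c)] $Q_n$;
\item[d)] $\g_\bO$, where $\bO$ is a rigid nilpotent orbit of dimension $2m$ in a simple Lie algebra $\g$, and $(\g,\bO)$ is not in the list \eqref{list}.
\end{itemize}
Every proper transitive closed subalgebra is contained in one of them.
\end{theorem}
\begin{proof}
By Proposition \ref{casesK}, Remark \ref{Q} and Lemmas \ref{rigid} and \ref{shared}, the algebra $\g_\bO$ is maximal exactly in case d). There are finitely many pairs $(\g,\bO)$ with $\dim\bO=2m$, so the last assertion follows as well. It remains to exclude proper inclusions among a), b) and c). Those into $Q_n$ are excluded by Remarks \ref{Q} and \ref{equal}.

Consider the isotropy representation on the contact hyperplane $D=E(0)^\perp/\C E(0)$.
\begin{itemize}
\item For $Q_n$ it is irreducible.
\item For $N'_k$ it preserves an isotropic subspace of dimension $\min(k,m-1)$ and contains the whole stabilizer of this subspace in $\fsp(D)$. So its submodules form a chain.
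\item For $K_{2a-1}\oplus K_{2b-1}$ it has two submodules neither of which contains the other, namely the images of $TM_i\cap E_i^\perp$ for $i=1,2$.
\end{itemize}
By Remark \ref{equal}, the algebras a) and c) are maximal.

Let $A=K_{2a-1}\oplus K_{2b-1}$, acting on $M$. If it lies in a conjugate of $N'_k$, it is induced from an open subalgebra $\q$. If $\q$ projected onto both summands, it would meet each of them in a non-zero ideal, and so $\q=A$. Hence by Theorem \ref{known} b) we have, say, $\q\subset(K_{2a-1})_{\geq0}\oplus K_{2b-1}$. The image of this subalgebra in $T$ is $\C E_1(0)\oplus T_0M_2$. It is not coisotropic, since $a,b\geq2$, and we have a contradiction.

Finally, $T_0M_1$ and $T_0M_2$ are indecomposable $A^0$-modules, by the proof of Theorem \ref{thH}. If $A$ lies in another algebra of type b), the Krull--Schmidt theorem shows that the two have the same $a$ and $b$. By Remark \ref{equal} they coincide.
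\end{proof}

For example, $K_3$ has seven classes of maximal subalgebras. Four are the stabilizers of a point, a Legendrian curve, a transversal curve and a transversal surface. The other three are $W_2$, $Q_3$ and $\fsp_4$. At the other extreme, every non-zero rigid orbit $\bO$ of $E_6$, $E_7$ or $E_8$ realizes this Lie algebra as a maximal subalgebra of $K_{\dim\bO-1}$.

For fixed $n$ all the lists above are finite. For semisimple pairs this holds because $\fk$ acts faithfully on $\g/\fk$, so that $\dim\g\leq n^2+n$. We thus obtain the following statement.

\begin{corollary}
An infinite-dimensional simple linearly compact Lie algebra over $\C$ has finitely many conjugacy classes of maximal closed subalgebras. They are listed in Theorems \ref{intr}, \ref{thW}, \ref{thS}, \ref{thH} and \ref{thK}, and every proper closed subalgebra is contained in a maximal one.
\end{corollary}

\end{document}
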